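\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1.1in]{geometry}

\def\RP{\mathbb{R}\mathrm{P}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\sbs}{sb}
\DeclareMathOperator{\emb}{Emb}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{lema}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{ejem}[proposition]{Example}

\begin{document}

\title{Symmetric multi-skew maps and symmetrized \\ sequential motion planning in projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
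\maketitle

\begin{abstract}
Gonz\'alez characterized the symmetrized topological complexity of $\RP^m$ by symmetric bi-skew maps with a prescribed behavior on the diagonal, and computed it when $m$ is a power of $2$. We extend the characterization to all the sequential invariants $\TC^\Sigma_s(\RP^m)$ with $s,m\geq2$, and we show that no condition on the diagonal is needed. We then obtain exact values for every $m$. Let $2^\nu$ be the largest power of $2$ dividing $m+1$. For $s$ beyond an explicit bound we prove
$$\TC^\Sigma_s(\RP^m)=sm+1-2^\nu/\gcd(s,2^\nu)$$
provided $m\not\equiv7\bmod8$ or $2^\nu$ divides $s$. In particular, every $\RP^m$ with $m\geq2$ attains the maximal value $sm$ for infinitely many $s$, although for odd $m$ it never does so when $s$ is odd.
\end{abstract}

\section{Introduction}

For $s\geq2$, let $J_s$ be a wedge of $s$ intervals, and let $\ev\colon X^{J_s}\to X^s$ record the values of a map at the $s$ free ends. The normalized sectional category of $\ev$ is the sequential topological complexity $\TC_s(X)$. It measures the discontinuities of a motion planner that has to connect $s$ given states of a system. Basabe, Gonz\'alez, Rudyak and Tamaki~\cite{bgrt} introduced a version in which the planner may not depend on the order in which the states are listed.

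\begin{definition}
$\TC^\Sigma_s(X)$ is the least $n$ such that $X^s$ has a cover by $n+1$ open $\Sigma_s$-invariant sets, over each of which $\ev$ has a $\Sigma_s$-equivariant section.
\end{definition}

For $s=2$ and $X=\RP^m$, this number is tied to the Farber--Grant invariant $\TC^S$ and to the Euclidean embedding dimension (see~\cite{bfg,gl}). Let $\sbs(m)$ be the least $n$ for which there is a map $b\colon S^m\times S^m\to S^n$ with $b(x,y)=b(y,x)=-b(-x,y)$. Let $\overline{\sbs}(m)$ be defined in the same way, with the extra ``monoidal'' requirement that the image of the diagonal miss a linear hyperplane. Gonz\'alez~\cite[Theorems~1.4 and~1.5]{gon} proved that
\begin{equation}\label{chain}
\sbs(m)\leq\overline{\sbs}(m)=\TC_2^\Sigma(\RP^m)\leq\TC^S(\RP^m)\leq\emb(\RP^m),
\end{equation}
and that all five terms equal $2m$ when $m\geq2$ is a power of $2$. This paper extends the characterization and the computation to arbitrary $s$.

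\medskip
Let $\Gamma_s=\{\pm1\}^s\rtimes\Sigma_s$ be the group of signed permutations, and let $Z=\{\pm1\}$ be its center. The group $\Gamma_s$ acts on $(S^m)^s$ and on the set $G=\{\pm1\}^s/Z$ of sign vectors up to a global sign. It therefore acts on the $n$-dimensional join $E_n=G^{*(n+1)}$.

\begin{definition}
A symmetric multi-skew map is a $\Gamma_s$-equivariant map $(S^m)^s\to E_n$. The least $n$ for which one exists is denoted by $\sbs_s(m)$.
\end{definition}

For $s=2$ we have $E_n=S^n$ and $\sbs_2(m)=\sbs(m)$.

\begin{theo}\label{char}
For all $s\geq2$ and $m\geq2$, $\ \TC^\Sigma_s(\RP^m)=\sbs_s(m)$.
\end{theo}

No monoidal condition appears, so the case $s=2$ says that the first inequality in~(\ref{chain}) is an equality. The hypothesis $m\geq2$ is necessary, since $\sbs(1)=1$ while $\TC^\Sigma_2(S^1)=2$ by~\cite{grant}. Theorem~\ref{char} is the symmetrized sequential form of the axial-map description of $\TC_2(\RP^m)$ in~\cite{fty}. A non-symmetric sequential form, for $m$ even and $s$ large, is proved in~\cite{ggl}.

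\medskip
Throughout the paper we write
$$m+1=2^\nu k,\qquad k\text{ odd}.$$

\begin{theo}\label{values}
Let $s,m\geq2$, put $q=\gcd(s,2^\nu)$, and assume $s\geq q(q+k-1)$. If $m\not\equiv7\bmod8$, or if $2^\nu$ divides $s$, then
$$\TC^\Sigma_s(\RP^m)=sm+1-\frac{2^\nu}{q}.$$
\end{theo}

For $m\not\equiv7\bmod 8$, the assumption on $s$ holds whenever $s\geq m+13$, and the values are as follows.
\begin{center}
\begin{tabular}{c|ccc}
 & $s$ odd & $s\equiv2\bmod4$ & $s\equiv0\bmod4$\\ \hline
$m$ even & $sm$ & $sm$ & $sm$\\
$m\equiv1\bmod4$ & $sm-1$ & $sm$ & $sm$\\
$m\equiv3\bmod8$ & $sm-3$ & $sm-1$ & $sm$
\end{tabular}
\end{center}

The first row was known. Indeed, $\TC_s\leq\TC^\Sigma_s\leq sm$ for $\RP^m$ by~\cite{grant}, and the mod~$2$ zero-divisor cup-length of $\RP^m$ equals $sm-2^\nu+1$ for large $s$ (see~\cite{cgg}, and~\cite{davis} for a formula valid for all $s\geq3$). That cup-length also gives the lower bounds in the first column. Torres-Giese~\cite{tg} used symmetric squares to study $\TC^\Sigma_s(\RP^m)$ when $m$ is a power of $2$. We know of no earlier computation of $\TC^\Sigma_s(\RP^m)$ with $s\geq3$ and $m\geq3$ odd. When $2^\nu$ divides $s$, Theorem~\ref{values} exceeds the zero-divisor bound by $2^\nu-1$.

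\begin{ejem}
For $m\in\{3,7\}$ one has $\TC_s(\RP^m)=(s-1)m$, since these are $H$-spaces~\cite{ls}. In contrast, $\TC_s^\Sigma(\RP^3)$ equals $3s-3$ for odd $s\geq3$, $3s-1$ for $s=6,10,14,\ldots$, and $3s$ for $s=16,20,24,\ldots$. Likewise $\TC^\Sigma_s(\RP^7)=7s$ for $s=64,72,80,\ldots$.
\end{ejem}

\begin{remark}\label{open}
For large $s$, the cases that we do not settle are those with $m\equiv7\bmod8$ and $q<2^\nu$. There, for $s\geq q(q+k-1)$, Propositions~\ref{lower}, \ref{odd} and~\ref{two} give only
$$
sm-\TC^\Sigma_s(\RP^m)\in\begin{cases}[3,\,2^\nu-1]&\text{if }q=1,\\ [1,\,2^\nu-3]&\text{if }q=2,\\ [0,\,2^\nu-q-1]&\text{if }q\geq4.\end{cases}
$$
In particular, we do not know whether the value $sm$ can occur when $4\leq q<2^\nu$.
\end{remark}

\section{$\TC^\Sigma_s$ and fiberwise joins}

We write $X=\RP^m$, $Y=(S^m)^s$, $N=sm$ and $\Gamma=\Gamma_s$. Let $\omega$ be the orientation character of the $\Gamma$-action on $Y$. For odd $m$ it is the sign of the underlying permutation. Joins carry Milnor's topology, and points of $E_n$ are written $\sum t_j[\epsilon_j]$, with $\epsilon_j\in\{\pm1\}^s$. We use equivariant obstruction theory as in~\cite{grant,td}.

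\medskip
Let $C=Y/Z$. This is a $\Sigma_s$-equivariant covering of $X^s$ with fiber $G$. Lifting a map $J_s\to X$ to $S^m$ and taking its end points defines a $\Sigma_s$-map $\mathcal P=X^{J_s}\to C$ over $X^s$, whose fibers have the homotopy type of $(\Omega S^m)^{s-1}$. Let $\mathcal P_n\to C_n$ be the induced map of $(n+1)$-fold fiberwise joins.

\begin{proof}[Proof of the inequality $\sbs_s(m)\leq\TC^\Sigma_s(\RP^m)$ in Theorem~\ref{char}]
By~\cite[Proposition~3.4]{grant}, $\TC^\Sigma_s(X)\leq n$ if and only if the $\Sigma_s$-fibration $\mathcal P_n\to X^s$ has an equivariant section. Such a section gives one of $C_n$. Since $C_n=Y\times_{\{\pm1\}^s}E_n$, the equivariant sections of $C_n$ are precisely the symmetric multi-skew maps $Y\to E_n$.
\end{proof}

The converse needs three preliminary facts. The first says that monoidal behavior is automatic for $s\geq3$.

\begin{lema}\label{monoidal}
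Let $s\geq3$, let $b$ be a symmetric multi-skew map, and write $b(x)=\sum t_j[\epsilon_j]$. If $x_u=\eta x_v$ with $u\neq v$ and $\eta=\pm1$, then $\epsilon_{j,u}=\eta\epsilon_{j,v}$ whenever $t_j>0$.
\end{lema}

\begin{proof}
Let $\gamma\in\Gamma$ interchange the coordinates $u,v$ and multiply both by $\eta$. It fixes $x$, so $\gamma\epsilon_j=\pm\epsilon_j$ whenever $t_j>0$. Any third coordinate shows that the sign is $+$.
\end{proof}

\begin{lema}\label{first}
For $m\geq2$ we have $\sbs_s(m)\geq(s-1)m$. The inequality is strict unless $s$ is odd and $k=1$.
\end{lema}

\begin{proof}
Let $y_1,\ldots,y_s$ be the standard generators of $H^*(X^s;\FF_2)$. If there is a symmetric multi-skew map to $E_n$, the classes $y_1+y_a$ are pulled back from the $n$-dimensional complex $E_n/G$. The product $\prod_{a\geq2}(y_1+y_a)^m$ is nonzero, which proves the first assertion.

The coefficient $\binom{m+2^\nu}{m}$ is odd, because the binary digit of $m$ in position $\nu$ is zero. If $k>1$ then $2^\nu\leq m$, so the product stays nonzero after multiplication by $(y_1+y_2)^{2^\nu}$. If $k=1$ and $s\geq4$ is even, apply Proposition~\ref{lower} below with $q=2$; its proof does not use the present lemma. Finally let $k=1$ and $s=2$. A symmetric bi-skew map to $S^n$ induces a map $\SP^2(X)\to\RP^n$ on the symmetric square which is nonzero on $H^1(-;\FF_2)$. The generator of $H^1(\SP^2(X);\FF_2)$ has nonzero $(m+1)$-st power by~\cite[Proposition~4.3]{gon}, so $n>m$.
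\end{proof}

\begin{remark}\label{top}
For $m\geq2$, the points of $Y$ with nontrivial isotropy form a set of codimension at least $2$. In an equivariant triangulation, the simplices of dimensions $N$ and $N-1$ are therefore permuted freely. Suppose that an equivariant problem over $Y$ has a single, primary, obstruction, in degree $N$ and with coefficient module $\pi$. This obstruction then lies in the group of coinvariants $H_0(\Gamma;\pi\otimes\omega)$. If the problem can be solved equivariantly for a subgroup of index $i$, the transfer shows that the obstruction is killed by $i$.
\end{remark}

\begin{proof}[Proof of the inequality $\TC^\Sigma_s(\RP^m)\leq\sbs_s(m)$ in Theorem~\ref{char}]
Let $b$ be an equivariant section of $C_n$, where $n=\sbs_s(m)\geq2$. Let $\mathcal L\to X^s$ be the $\Sigma_s$-fibration whose fiber over $x$ is the homotopy fiber of $(\mathcal P_n)_x\to(C_n)_x$ over $b(x)$. It suffices to find an equivariant section of $\mathcal L$.

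The isotropy group $H$ of $x\in X^s$ is a Young subgroup, say with $r$ blocks. Assume $s\geq3$ or $H=1$. Then $\mathcal P_x^H$ consists of the multipaths whose components agree within each block. As in Lemma~\ref{monoidal}, $C_x^H$ consists of the classes $[(v_1,\ldots,v_s)]$ whose entries agree within each block. So $\mathcal P_x^H\to C_x^H$ is onto, with fibers equivalent to the $(m-2)$-connected space $(\Omega S^m)^{r-1}$. By the K\"unneth formula, the induced map of $(n+1)$-fold joins is onto in homology, and is injective in degrees below $n+m-1$. Both joins are simply connected. Hence $\mathcal L_x^H$ is $(n+m-2)$-connected, and a section extends over such cells up to dimension $n+m-1$.

If $s=2$ and $H=\Sigma_2$, then $\mathcal P_x^H$ is contractible and $\mathcal L_x^H\simeq\Omega S^n$. The cells of this type have dimension at most $m$, and $m<n$ by Lemma~\ref{first}, so they cause no obstruction. This completes the proof when $n>(s-1)m$.

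\smallskip
By Lemma~\ref{first}, it remains to treat the case $n=(s-1)m$, with $s$ and $m$ odd. There is a single obstruction $o\in H_0(\Gamma;\pi\otimes\sgn)$, where
$$\pi=\pi_{N-1}(\mathcal L_x)\cong H_{N-1}\big(\mathcal P_x^{*(n+1)}\big).$$

We first show that $s\cdot o=0$. By Lemma~\ref{monoidal}, every point $[(v_1,\ldots,v_s)]\in C$ that occurs with positive weight in a value of $b$ satisfies $v_a\neq-v_1$ for all $a$. For such a point, the shortest geodesics from $v_1$ to the $v_a$ define an element of $\mathcal P$. This lifts $b$ to $\mathcal P_n$, equivariantly for the permutations fixing the index $1$. These form a subgroup of index $s$, so Remark~\ref{top} applies.

Since $s$ is odd, it now suffices to show that $H_0(\Gamma;\pi\otimes\sgn)$ has no odd torsion. Let $I\subset\ZZ[G]$ be the augmentation kernel, and let $M=\ZZ^s/\ZZ(1,\ldots,1)$, which is the cokernel of $\pi_m(S^m)\to\pi_m(Y)$. The $\Gamma$-module $H_{m-1}(\mathcal P_x)$ is induced from the $(Z\times\Sigma_s)$-module $M$, on which $Z$ acts trivially. Moreover, $\pi$ is a sum of $n+1$ copies of $I^{\otimes n}\otimes H_{m-1}(\mathcal P_x)$. So we must examine $H_0(\Sigma_s;I^{\otimes n}\otimes M\otimes\sgn)$.

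As a $\Sigma_s$-module, $I^{\otimes n}$ is a direct summand of $\ZZ[G^n]$. Because $s$ is odd, the stabilizers of the points of $G^n$ are Young subgroups $H$. Thus our group is a summand of a sum of groups $H_0(H;M\otimes\sgn)$. If $|H|\leq2$, then after inverting $2$ such a group is a summand of the torsion-free group $M[1/2]$. If $|H|>2$, each basis vector of $\ZZ^s$ is fixed by a transposition in $H$, so the group is killed by $2$. Therefore $o=0$.
\end{proof}

\section{Orthonormal frames and lower bounds for $\sbs_s$}

The main step towards Theorem~\ref{values} is the following Borsuk--Ulam type estimate.

\begin{proposition}\label{lower}
Let $q$ be a common divisor of $s$ and $2^\nu$, and assume $s\geq q(q+k-1)$. Then $\sbs_s(m)\geq sm-2^\nu+q$. The inequality is strict if $1<q<2^\nu$.
\end{proposition}

We shall construct a representation $V$, of dimension $sm-2^\nu+q$, of a subgroup of $\Gamma$, and show that a certain Euler class is nonzero. The difficulty is that $E_n$ has large fixed sets, so a bound on $n$ does not by itself give an equivariant map $E_n\to V\setminus\{0\}$. Three of the summands of $V$ are there to provide such a map on the fixed sets.

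\medskip
In this section cohomology has coefficients in $\FF_2$, and $\eu$ denotes the top Stiefel--Whitney class. Let $\St_q$ be the manifold of orthonormal $q$-frames in $\mathbb R^{m+1}$, let $\Gr_q$ be the Grassmannian, and put $B_q=\St_q/\Gamma_q$. Let $W$ be the standard representation of $\Gamma_q$, and let $R$ be its representation on the symmetric $q\times q$ matrices with zero diagonal. For $D=\{\pm1\}^q$ we have $H^*(BD)=\FF_2[y_1,\ldots,y_q]$. Put
$$\Delta=\prod_{a<b}(y_a-y_b),\qquad y^\delta=y_1^{q-1}y_2^{q-2}\cdots y_{q-1}.$$
The next lemma uses the diagonalization argument behind Rattray's theorem (see~\cite[Theorem~1]{bk}).

\begin{lema}\label{frames}
Let $q\leq m+1$, and let $\psi\in H^*(B\Gamma_q)$ have degree $q(m+1-q)$. Then $\int_{B_q}\eu(R)\psi$ is the coefficient of $(y_1\cdots y_q)^m$ in $(\psi|_D)\,\Delta\,y^\delta$.
\end{lema}

\begin{proof}
The bundle $B_q\to\Gr_q$ is pulled back from $B\Gamma_q\to BO(q)$, which has fiber $O(q)/\Gamma_q$. Fix a diagonal matrix $d$ with distinct entries. The off-diagonal part of $g^{-1}dg$, for $g\in O(q)$, is a $D$-equivariant section of the bundle over $O(q)/\Gamma_q$ associated to $R$. Its only zero is the base point, and this zero is transverse. So the fiber integral of $\eu(R)\psi$, a class in $H^*(BO(q))$, restricts to $\psi|_D$ on $BD$. It remains to integrate this symmetric polynomial over $\Gr_q$. The stated formula follows because the flag manifold $\St_q/D\subset X^q$ is dual to $\Delta$, and $y^\delta$ integrates to $1$ along the fibers of $\St_q/D\to\Gr_q$.
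\end{proof}

Put $r=2^\nu/q$ and $\ell=s/q-q$, so that $\ell\geq k-1$ and $s=q+2\binom q2+q\ell$. We relabel the $s$ coordinates as follows:
\begin{itemize}
\item there are $q$ \emph{hubs} $a\in\{1,\ldots,q\}$;
\item for each set $\alpha=\{a,b\}$ of two hubs, there are two \emph{twins} $\alpha'$ and $\alpha''$;
\item for each hub $a$, there are indices $(a,i)$ with $1\leq i\leq\ell$.
\end{itemize}
Consider the permutations that act on the hubs by some $\sigma\in\Sigma_q$, send the twins of $\alpha$ to those of $\sigma\alpha$ in either order, and send $(a,i)$ to $(\sigma a,i)$. Let $K\subset\Gamma$ consist of all signed permutations whose underlying permutation is of this kind. Restriction to the hubs gives a homomorphism $K\to\Gamma_q$, by means of which $W$ and $R$ are representations of $K$.

Let $K$ act on polynomials in variables $z_u$, one for each coordinate $u$. With $\alpha=\{a,b\}$ running over all pairs of hubs, we have the representations
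\begin{gather*}
R=\langle z_az_b\rangle,\qquad R'=\langle z_{\alpha'}z_{\alpha''}\rangle,\qquad R''=\langle z_az_bz_{\alpha'}z_{\alpha''}\rangle,\\
U=\langle z_az_{\alpha'},\,z_az_{\alpha''},\,z_bz_{\alpha'},\,z_bz_{\alpha''}\rangle,\qquad U_i=\langle z_az_{(a,i)}:1\leq a\leq q\rangle.
\end{gather*}
Set $c_i=2^\nu$ for $i\leq k-1$, and $c_i=0$ otherwise. Define
$$
V_2=R''\oplus\tfrac{m-1}{2}\,U\oplus\bigoplus_{i=1}^\ell(m+c_i)U_i,\qquad
V_1=(2r-1)R\oplus V_2,\qquad V=R\oplus R'\oplus V_1.
$$
If $m$ is even then $q=1$, and $R,R',R'',U$ are all zero. The center $Z$ acts trivially on $V$, and
$$\dim V=2^\nu(q-1)+q(q-1)m+q\ell m+q(m+1-2^\nu)=sm-2^\nu+q.$$

The inner products of pairs of hubs and of pairs of twins define a $K$-map $\mu\colon Y\to R\oplus R'$. It has $0$ as a regular value, and $K$ acts freely on $\mu^{-1}(0)$. Let $\mathcal M=\mu^{-1}(0)/K$.

\begin{lema}\label{number}
$\int_{\mathcal M}\eu(V_1)\eu(W)^{r-1}=1$.
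\end{lema}

\begin{proof}
We have $\mathcal M=\St_q\times_{\Gamma_q}\Phi$, where $\Phi=B_2^{\binom q2}\times X^{q\ell}$. The representation $V_2$ defines a $\Gamma_q$-equivariant vector bundle over $\Phi$. Let $\phi\in H^*(B\Gamma_q)$ be the integral over $\Phi$ of its equivariant Euler class. The subgroup $D$ acts trivially on $\Phi$, so $\phi|_D$ is a product of contributions from the factors of $\Phi$.

Over a factor $B_2$, the relevant summand has rank $1+2(m-1)=\dim B_2$. Its contribution thus has degree zero and can be computed non-equivariantly. It is $\int_{B_2}\eu(R)\eu(W)^{m-1}$, with $R$ and $W$ now taken for $\Gamma_2$, and this is $1$ by Lemma~\ref{frames}. The factor $X$ indexed by $(a,i)$, with cohomology generator $y$, contributes
$$\int_X(y+y_a)^{m+c_i}=\binom{m+c_i}{m}y_a^{c_i}=y_a^{c_i}.$$
Hence $\phi|_D=(y_1\cdots y_q)^{m+1-2^\nu}$.

Apply Lemma~\ref{frames} to $\psi=\eu(R)^{2r-2}\phi\,\eu(W)^{r-1}$. The required number is the mod~$2$ reduction of the coefficient $c$ of $(y_1\cdots y_q)^{r(q-1)}$ in $\Delta^{2r-1}y^\delta$. Over the integers, $\Delta^{2r-1}$ is alternating and $\Delta=\sum_\sigma\sgn(\sigma)\,\sigma y^\delta$. So the coefficient of the same monomial in $\Delta^{2r}$ is $q!\,c$. Up to sign, this is the constant term of $\prod_{a\neq b}(1-y_a/y_b)^r$, which equals $(qr)!/(r!)^q$ by Dyson's identity~\cite{good}. Thus
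$$c=\pm\frac{(qr)!}{q!\,(r!)^q}=\pm\prod_{j=1}^q\binom{jr-1}{r-1},$$
and this is odd because $r$ is a power of $2$.
\end{proof}

Next define a $K$-map $\Theta\colon E_n\to R\oplus R'\oplus R''\subset V$. Its coordinate at a monomial $z_{u_1}\cdots z_{u_d}$ sends $\sum t_j[\epsilon_j]$ to $\sum t_j\epsilon_{j,u_1}\cdots\epsilon_{j,u_d}$. Let $E'\subset E_n$ be the $K$-subcomplex of points at which some coordinate of $\Theta$ is $\pm1$.

\begin{lema}\label{free}
The group $K/Z$ acts freely on $E_n\setminus E'$.
\end{lema}

\begin{proof}
Suppose $\gamma\in K\setminus Z$ fixes $\sum t_j[\epsilon_j]$, and consider only those $j$ with $t_j>0$. Write $(\gamma\epsilon)_{\sigma u}=\theta_u\epsilon_u$, with $\sigma$ a permutation and $\theta_u=\pm1$. Since $G$ acts freely on itself, $\sigma\neq1$. Replacing $\gamma$ by a power, we may assume that $\sigma$ has prime order. There are signs $\eta_j$ with $\gamma\epsilon_j=\eta_j\epsilon_j$, that is,
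\begin{equation}\label{signs}
\epsilon_{j,u}\,\epsilon_{j,\sigma u}=\eta_j\theta_u\quad\text{for all }u.
\end{equation}

If $\sigma$ has a cycle of odd length, possibly of length one, the product of~(\ref{signs}) around that cycle shows that $\eta_j$ does not depend on $j$. Now $\sigma$ either moves a hub or interchanges two twins. By~(\ref{signs}), the corresponding coordinate of $\Theta$ in $R$ or $R'$ is $\pm1$.

Otherwise $\sigma$ is an involution without fixed points. It interchanges two hubs $a$ and $b$. It then preserves the set of twins of $\alpha=\{a,b\}$, and so interchanges them as well. By~(\ref{signs}), $\epsilon_{j,a}\epsilon_{j,b}\epsilon_{j,\alpha'}\epsilon_{j,\alpha''}=\theta_a\theta_{\alpha'}$ for all $j$. So a coordinate of $\Theta$ in $R''$ is $\pm1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $A\subset Y$ be the closed set on which $x_u=\pm x_v$ for some pair $\{u,v\}$ of hubs or of twins. The action of $K$ on $Y\setminus A$ is free. Call a $K$-map $f\colon Y\to V$ \emph{admissible} if, whenever $x_u=\eta x_v$ for such a pair, the coordinate of $f(x)$ at $z_uz_v$ in $R\oplus R'$ equals $\eta$.

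Admissible maps have no zeros on $A$, and they form a convex set. After a small perturbation away from $A$, an admissible map is transverse to $0$. Its zeros then form a closed submanifold $S\subset(Y\setminus A)/K$ of dimension $2^\nu-q=q(r-1)$. By convexity, the mod~$2$ homology class of $S$ does not depend on $f$. For maps whose component in $R\oplus R'$ is $\mu$, this class is $\eu(V_1)\cap[\mathcal M]$. So Lemma~\ref{number} gives, for every $f$,
\begin{equation}\label{one}
\int_S\eu\big((r-1)W\big)=1.
\end{equation}

Now let $b\colon Y\to E_n$ be a symmetric multi-skew map, and let $V'\supseteq V$ be a representation of $K/Z$ with $\dim V'>n$. By Lemma~\ref{free}, the restriction $\Theta|_{E'}$ extends, one free orbit of cells at a time, to a $K$-map $E_n\to V'\setminus\{0\}$. Composing with $b$ gives a nowhere zero $K$-map $Y\to V'$. Its component $f$ in $V$ is admissible by Lemma~\ref{monoidal}. (That lemma is needed only if $q\geq2$, and then $s\geq4$.) If $n<\dim V$ we can take $V'=V$. Then $S$ is empty, which contradicts~(\ref{one}). This proves the first assertion.

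\smallskip
Suppose finally that $1<q<2^\nu$ and $n=\dim V$. Let $\Lambda$ be the one-dimensional representation $\omega\otimes\det V\otimes(\det W)^{\otimes(r-1)}$. The center $Z$ acts trivially on $\Lambda$, since $m$ is odd and $q$ is even. Take $V'=V\oplus\Lambda$. The component in $\Lambda$ of our nowhere zero map does not vanish on $S$, so it trivializes $\Lambda$ over $S$. The orientation bundle of $S$ is given by $\omega\otimes\det V$, and is therefore isomorphic to that of $(r-1)W$. Hence $(r-1)W$ has an integral Euler number on $S$, which is odd by~(\ref{one}). But this bundle has positive rank and becomes trivial on a finite cover of $S$, so its Euler number is zero. This contradiction proves the second assertion.
\end{proof}

\begin{remark}
The proof uses only that the $c_i$ add up to $m+1-2^\nu$ and that each $\binom{m+c_i}{m}$ is odd. For $m=2^a+2^\nu-1$ with $a>\nu$, one may take $c_1=c_2=2^{a-1}$ and all other $c_i$ zero. For these $m$, Proposition~\ref{lower} and Theorem~\ref{values} thus hold for all $s\geq q(q+2)$, independently of $a$.
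\end{remark}

\section{Scalar multiplications and upper bounds for $\sbs_s$}

For odd $m$, the unit complex numbers act freely on $S^m$. For $m\equiv3\bmod4$, so do the unit quaternions. The diagonal actions on $Y$ commute with $\Gamma$. Free group actions are known to give upper bounds for ordinary topological complexity~\cite{grant2}. In our setting, the additional problem is that passing to the orbit space enlarges the isotropy groups of $\Gamma$.

\begin{lema}\label{dim}
Let $K\subseteq\Gamma$, and let $T$ be a compact metrizable $K$-space of dimension at most $n$. If every isotropy group of $T$ fixes a point of $G$, then there is a $K$-map $T\to E_n$.
\end{lema}

\begin{proof}
Each orbit has an invariant neighborhood with a $K$-map to $G$. Since $\dim(T/K)\leq n$, this cover has an invariant open refinement consisting of $n+1$ families of pairwise disjoint sets. The union of each family maps equivariantly to $G$, and an invariant partition of unity gives a map to the join.
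\end{proof}

For $x\in Y$, choose a linear form on $\mathbb R^{m+1}$ that vanishes on no $x_u$. The signs of its values define a point of $G$ which is fixed by $Z\Gamma_x$, where $\Gamma_x$ is the stabilizer of $x$. In particular, Lemma~\ref{dim} gives
\begin{equation}\label{trivial}
\sbs_s(m)\leq sm.
\end{equation}

\begin{proposition}\label{odd}
Let $s$ be odd. Then $\sbs_s(m)\leq sm-1$ if $m$ is odd, and $\sbs_s(m)\leq sm-3$ if $m\equiv3\bmod4$.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{dim} to $Y/S^1$ or to $Y/S^3$. Let $H\subseteq\Gamma$ be the stabilizer of the orbit of $x$, and let $H_2$ be a Sylow $2$-subgroup of $H$. Since $s$ is odd, the permutations underlying $H_2$ fix some index $u$. For $\gamma\in H_2$ we have $\gamma x=\lambda x$ for a scalar $\lambda$, and the $u$-th coordinate shows that $\lambda=\pm1$. So $H_2\subseteq Z\Gamma_x$ fixes a point of $G$, and $H$ has an orbit of odd size in $G$. Now $H$ acts by affine maps on the $\FF_2$-vector space $G$, so the sum of the points of this orbit is fixed by $H$.
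\end{proof}

For even $s$ this argument fails, as $(x_1,x_2)\mapsto(x_2,-x_1)$ fixes the orbit of $(x,ix)$. Theorem~\ref{values} shows that the conclusion can fail too. Part of it survives in the following case.

\begin{proposition}\label{two}
If $m\equiv3\bmod4$ and $s\equiv2\bmod4$, then $\sbs_s(m)\leq sm-1$.
\end{proposition}

We start with two coordinates. Put $Y_2=S^m\times S^m$ and $\overline Y_2=Y_2/S^3$. Let $\chi\colon\Gamma_2\to\{\pm1\}$ be the product of the two signs, and let $\Gamma_2$ act on $S^\infty$ through $\chi$. Give $T=\overline Y_2\times S^\infty$ the product cell structure coming from an equivariant triangulation of $\overline Y_2$ and the antipodal cell structure of $S^\infty$. As in~\cite{cf}, we shall read a top-dimensional obstruction as a homology class.

\begin{lema}\label{compress}
Let $m\equiv3\bmod4$. There is a $\Gamma_2$-map $\beta\colon Y_2\to S^\infty$ such that the map $f=(\mathrm{proj},\beta)\colon Y_2\to T$ is $\Gamma_2$-homotopic to a map into the skeleton $T^{(2m-1)}$.
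\end{lema}

\begin{proof}
The group $\Pi=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}/\{\pm1\}\cong\ZZ_2^2$ acts on $Y_2/Z$, commuting with $\Gamma_2$. Let $\widehat Y=(Y_2/Z)\times_\Pi E\Pi$. The isotropy groups of $\Gamma_2$ on $\widehat Y$ lie in $\ker\chi$, so there is a $\Gamma_2$-map $\widehat Y\to S^\infty$. Let $\beta$ be its restriction to a fiber $Y_2/Z$. Thus $f$ factors through a $\Gamma_2$-map $\widehat Y\to T$.

Since $T$ is simply connected, $\pi_{2m}(T,T^{(2m-1)})=C_{2m}(T)/\partial C_{2m+1}(T)$. By Remark~\ref{top}, the only obstruction to the required homotopy is the class
$$o\in H_{2m}\big(C_*(T)\otimes_{\Gamma_2}\omega\big)$$
of the image of a fundamental domain of $Y_2$. Its mod~$2$ reduction is the image of the fundamental class of $\SP^2(X)=Y_2/\Gamma_2$ in $H_{2m}(T/\Gamma_2;\FF_2)$.

\smallskip
We claim that this reduction is zero. The map $\SP^2(X)\to T/\Gamma_2$ extends over the Borel construction $\SP^2(X)\times_\Pi E\Pi$. So it is enough to show that integration over the fundamental cycle,
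$$H^*_\Pi(\SP^2(X);\FF_2)\longrightarrow H^{*-2m}(B\Pi;\FF_2),$$
is zero. The group $\Pi$ has order $4$ and acts freely on $X$, so it has no fixed point in $\SP^2(X)$. By the localization theorem~\cite[Chapter~III]{td}, the source is a torsion module over the polynomial ring $H^*(B\Pi;\FF_2)$. Integration is linear over this ring, and the claim follows.

\smallskip
It remains to see that reduction mod~$2$ is injective on the group containing $o$. Write $\Gamma_2/Z=\langle\tau\rangle\times\langle\iota\rangle$, where $\tau(x,y)=(y,x)$ and $\iota(x,y)=(y,-x)$. Then $\tau$ acts trivially on $S^\infty$, $\iota$ acts antipodally, and $\omega(\iota)=-1$. Let $F\subset\overline Y_2$ be the fixed set of $\iota$. The element $\tau\iota$ changes the sign of just one coordinate, so it has no fixed point in $\overline Y_2$. Therefore $\tau$ acts freely on $F$, and $\iota$ acts freely on $(\overline Y_2\setminus F)/\tau$.

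The latter fact implies that the projection
$$C_*(T,F\times S^\infty)\otimes_{\Gamma_2}\omega\longrightarrow C_*(\overline Y_2,F)\otimes_{\Gamma_2}\omega$$
is a homology isomorphism, and likewise with $\FF_2$ in place of $\omega$. The target vanishes above degree $2m-3$. So in degree $2m$, with either coefficients, we may replace $T$ by $F\times S^\infty$. There $\Gamma_2/Z$ acts freely, with quotient $F/\tau\times\RP^\infty$, and the local coefficients are nontrivial on $\RP^\infty$. The twisted cellular chain complex of $\RP^\infty$ is a sum of complexes $\ZZ\xrightarrow{2}\ZZ$. Hence the twisted homology of $F/\tau\times\RP^\infty$ is killed by $2$, and so it injects into the mod~$2$ homology.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{two}]
For each isotropy group $H$ of $Y$, the fixed set $E_{N-1}^H$ is a join of $N$ nonempty sets, and so is $(N-2)$-connected. Thus there is a single obstruction, in degree $N$, to a $\Gamma$-map $Y\to E_{N-1}$. A constant map is equivariant for $Z\times\Sigma_s$, which has index $2^{s-1}$. By Remark~\ref{top}, it suffices to find a map that is equivariant for $K=\Gamma_2\times\Gamma_{s-2}$, whose index $\binom s2$ is odd.

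Projection onto the first two coordinates gives a $K$-equivariant fiber bundle
$$(Y/S^3)\times S^\infty\longrightarrow T$$
with fiber $(S^m)^{s-2}$, where $\Gamma_{s-2}$ acts trivially on $T$. The $K$-map $x\mapsto([x],\beta(x_1,x_2))$ lies over $x\mapsto f(x_1,x_2)$. Lifting the homotopy of Lemma~\ref{compress}, we obtain a $K$-map from $Y$ to the preimage $T'$ of $T^{(2m-1)}$. This preimage is compact and has dimension at most $N-1$.

Suppose that $\gamma=(\gamma_1,\gamma_2)\in K$ fixes a point $([x],v)$ of $T'$. Then $\chi(\gamma_1)=1$, so $\gamma_1^2=1$. Also $\gamma x=\lambda x$ for a unit quaternion $\lambda$, and the first two coordinates give $\lambda^2=1$. So $\lambda=\pm1$ and $\gamma\in Z\Gamma_x$. Lemma~\ref{dim} now provides a $K$-map $T'\to E_{N-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
By Theorem~\ref{char}, we have to compute $\sbs_s(m)$. If $q=2^\nu$, then Proposition~\ref{lower} and~(\ref{trivial}) give the value $sm$. Otherwise $\nu\leq2$, and $(2^\nu,q)$ is one of $(2,1)$, $(4,1)$ and $(4,2)$. Proposition~\ref{lower} gives the respective lower bounds $sm-1$, $sm-3$ and $sm-1$. The first two are attained by Proposition~\ref{odd}, and the third by Proposition~\ref{two}.
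\end{proof}

\end{document}
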